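\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\N}{{\cal N}}
\newcommand{\GE}{\Gamma_{\rm E}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bD}{{\boldsymbol\Delta}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\begin{document}

\title{Exact finite-temperature equation of state near the ferromagnetic quantum critical point of diffusive electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of state of a disordered itinerant Heisenberg ferromagnet near its quantum critical point is obtained in closed form, as a function of field, coupling and temperature, for $2<d<4$. Static thermal paramagnons produce a spin-flip rate that exceeds the thermal energy of the diffusive modes by a logarithmically divergent factor. This rate cuts off the nonanalytic dependence on the magnetization, and the same factor suppresses the remaining fluctuations. The resulting scaling function is asymptotically exact. It gives a universal magnetization curve, and a universal relation between the Curie temperature, the ordered moment and the specific heat coefficient.
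\end{abstract}
\maketitle

A quantum critical point is observed through the way it organizes the behavior at nonzero temperature $T$. Critical exponents carry only part of this information. The rest lies in scaling functions, which fix the shape of the magnetization curve and the amplitude of the transition temperature, and which are rarely known exactly. The theory of Hertz and Millis \cite{HM} would supply them for itinerant ferromagnets. It does not describe the asymptotic behavior of a disordered metal, however, because there the magnetization couples to diffusive particle-hole excitations.

Belitz and Kirkpatrick \cite{BK} showed that these diffusons add the power $d/2$ of the magnetization to the equation of state at $T=0$. For $2<d<4$ they found $\nu=1/(d-2)$, $\beta=2/(d-2)$ and $\delta=d/2$. Belitz, Kirkpatrick, Mercaldo and Sessions (BKMS) \cite{BKMS}, building on Ref.~\cite{KB92}, found that the power laws are multiplied by slowly varying factors; see Refs.~\cite{reviews} for the present status. Less is known at $T>0$. There are homogeneity laws, with a crossover exponent $2\nu$ and undetermined scaling functions \cite{BK,BKMS,KB15}. There are also saddle-point formulas, in which the diffusons are cut off at the lowest Matsubara frequency \cite{BK,Sang}. Here we determine the scaling function. Thermal paramagnons act on the electrons like magnetic impurities, and the resulting spin-flip rate is a parametrically larger cutoff than the Matsubara frequency. The saddle-point term is therefore subleading, and the ratio of the two cutoffs is a large parameter that makes the problem soluble.

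We first state the results, with $\hbar=k_B=1$. Let $\Delta$ be the exchange splitting, so that the spin density is $N_F\Delta/2$, with $N_F$ the density of states per spin. Let $b$ be the field conjugate to $\Delta$, $t$ the distance from the quantum critical point, and $D$ the noncritical diffusion constant. For $2<d<4$ the equation of state is
\begin{equation}
b=r\Delta+v\int_3^4dy\;{\rm Im}\,(y\Gamma+i\Delta)^{d/2}.
\label{eos}
\end{equation}
The temperature enters through the rate $\Gamma$:
\begin{equation}
\Gamma=2\pi Th\,\N,\qquad v=\frac{\GE(-d/2)}{\pi(4\pi D)^{d/2}}\,\frac{\N}{h}.
\label{amp}
\end{equation}
Here $\GE$ is Euler's gamma function, and $h$ is the factor that renormalizes the frequency in the diffuson. The quantities $h$, $\N$ and $r/t$ vary slowly with the energy scale $E=\Gamma+|\Delta|+(|r|/v)^{2/(d-2)}$. With $k_0$ an ultraviolet cutoff and $l=\frac12\ln(Dk_0^2/E)$,
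\begin{equation}
\N^2\asymp l/\ln l,\qquad (h\N)^2\asymp g(l),\qquad r/t\asymp g(l)^{(d-1)/2}.
\label{logs}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants. The function $g$ is given in Eq.~(\ref{g}), and $\ln g\simeq(\ln l)^2/2\ln(d/2)$. Equation (\ref{eos}) holds as $E\to0$, with an error of order $vE^{d/2-1}\Delta/\N$. The only exception is the classical critical region around the Curie temperature $T_c$,
\begin{equation}
|T-T_c|/T_c\lesssim\N^{-4/(4-d)},
\label{Gi}
\end{equation}
whose relative width tends to zero. To the same accuracy, the inverse static susceptibility at wavenumber $k$, transverse to the magnetization, is
\begin{equation}
u_\perp(k)=r+\frac{vd}{2}\int_3^4dy\int_0^1dx\;{\rm Re}\bigl[y\Gamma+x(1-x)Dk^2+ix\Delta\bigr]^{d/2-1}.
\label{uk}
\end{equation}
Its longitudinal counterpart $u_\parallel(k)$ has $i\Delta$ in place of $ix\Delta$.

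In $d=3$ these results read
\begin{equation}
b=r\Delta+\frac{2v}{5\Gamma}\,{\rm Im}\bigl[(4\Gamma+i\Delta)^{5/2}-(3\Gamma+i\Delta)^{5/2}\bigr],\qquad
\chi^{-1}=r+(8-3\sqrt3)\,v\,\Gamma^{1/2},
\label{d3}
\end{equation}
where $\chi=\partial\Delta/\partial b$ is the paramagnetic susceptibility. For $t<0$, let $\Delta_0$, $s_0=N_F\Delta_0/2$ and $\gamma_V$ be the splitting, the spin density and the specific heat coefficient at $T\to0$. Then, as $t\to0$,
\begin{equation}
\frac{\Delta_0}{\Gamma(T_c)}\to\kappa=2(8-3\sqrt3)^2\approx15.72,\qquad
\frac{\gamma_VT_c}{s_0}\to\frac{2\pi}{\kappa}\approx0.400 .
\label{ratio}
\end{equation}
The spontaneous magnetization $\mu=\Delta/\Delta_0$ is a universal function of $\theta=T/T_c$,
\begin{equation}
\int_3^4dy\;{\rm Im}\,(y\theta/\kappa+i\mu)^{3/2}=\mu/\sqrt2 .
\label{curve}
\end{equation}
This function behaves as $1-0.668\,\theta$ for small $\theta$, and as $0.766\,(1-\theta)^{1/2}$ near $\theta=1$. Finally, $T_c\asymp t^2g^{5/2}/\N^4$. These formulas refer to the action of BKMS, which keeps the particle-hole channel. The Cooper channel adds one more explicit term, Eq.~(\ref{coop}), and changes $\kappa$ to $17.17$.

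Several points deserve comment. At $T=0$, Eq.~(\ref{eos}) reduces to $b=r\Delta+v\sin(\pi d/4)\Delta^{d/2}$, which has the form found in Ref.~\cite{BK}, and the crossover exponent remains $2\nu$. The temperature does not, however, scale like the frequency in the diffuson, since $\Gamma/hT$ diverges. All slowly varying factors drop out of Eqs.~(\ref{ratio}) and (\ref{curve}), which relate measurable quantities without adjustable parameters. We use the word exact as in Refs.~\cite{BK,BKMS}: the omitted terms are subleading by power counting at every order of the loop expansion. The approach to the limit is logarithmic, and preasymptotic effects \cite{KB14} must be expected in real alloys.

We now derive these statements. The starting point is Finkel'stein's sigma model \cite{F} coupled to the order parameter \cite{BKMS},
\begin{equation}
S=\frac{\pi N_F}{4}\int d{\bf x}\;\tr\bigl[D(\nabla Q)^2-4\hat\omega Q+2i\hat\Delta Q\bigr]+S_s[Q]
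+\frac1{T}\sum_{\alpha}\int d{\bf x}\Bigl[\frac12\sum_n\bD^\alpha_n\cdot(r_0-c\nabla^2)\bD^\alpha_{-n}-b\,\Delta^\alpha_{0,z}\Bigr].
\label{S}
\end{equation}
The Hermitian matrix $Q$, with $Q^2=1$, carries replica, spin and fermionic Matsubara indices. The matrix $\hat\omega$ is diagonal and contains the frequencies. Further, $\hat\Delta=\sum_{\alpha,n}I^\alpha_n\,\bD_n^\alpha\cdot\bs$, where $I_n^\alpha$ projects on replica $\alpha$ and shifts the frequency by $\Omega_n=2\pi Tn$. The term $S_s$ is the singlet interaction. The saddle point is $\Lambda={\rm sgn}\,\hat\omega$. We write $\int_p=\int d^dp/(2\pi)^d$, and absorb finite renormalizations into the parameters.

Choose $k$ such that $Dk^2=E$, and consider paramagnons with wavenumbers $p\gg k$ in a slowly varying background $Q$. A fast variation $\delta Q$ anticommutes with $Q$, so it couples only to $\hat\Delta_\perp=(\hat\Delta-Q\hat\Delta Q)/2$. The action is stationary at $\delta Q=-i\hat\Delta_\perp/Dp^2$, where it takes the value
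\begin{equation}
\frac{\pi N_F}{8}\int_p\frac{\tr\bigl(\hat\Delta_p\hat\Delta_{-p}-\hat\Delta_pQ\hat\Delta_{-p}Q\bigr)}{Dp^2}.
\label{fast}
\end{equation}
For $Q=\Lambda$ this is the Landau damping. Each component of $\bD_n^\alpha$ thus has the propagator $TM(p,\Omega_n)$, where
\begin{equation}
M^{-1}(p,\Omega)=u(p)+N_F|\Omega|/2Dp^2 .
\label{M}
\end{equation}
The full static vertex $u(p)$ will be found self-consistently. Averaging Eq.~(\ref{fast}) over the fast paramagnons gives
\begin{equation}
\delta S=-\frac{\pi N_FT}{8}\sum_{\alpha,n,a}j(\Omega_n)\int d{\bf x}\;\tr\bigl(I^\alpha_n\sigma_aQI^\alpha_{-n}\sigma_aQ\bigr),\qquad
j(\Omega)=\int_{p>k}\frac{M(p,\Omega)}{Dp^2}.
\label{dS}
\end{equation}
Since $u\sim p^{d-2}$, the last integral is logarithmic. Its static value $j\equiv j(0)$ is cut off at $k$. At the relevant nonzero frequencies, Landau damping cuts it off at a much larger wavenumber $p_c\sim|\Omega|^{1/d}$. We define
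\begin{equation}
\Gamma=\frac{Tj}{2},\qquad h=1+\frac{3}{4\pi}\,j(\Omega=E/h),\qquad \N=\frac{j}{4\pi h}.
\label{defs}
\end{equation}
We proceed on the premise that $\N\gg1$ and that $j$ varies slowly with $l$, and verify both properties afterwards.

Write $Q=\Lambda+W-\Lambda W^2/2+\ldots$, where $W$ has the off-diagonal blocks $w$ and $w^\dagger$. The element $w^{\alpha\beta}_{\omega_1\omega_2}$, with $\omega_1>0>\omega_2$, is a $2\times2$ spin matrix. In a static background $\bD^\alpha$, Eqs.~(\ref{S}) and (\ref{dS}) give the quadratic action $(\pi N_F/2)\int\tr\,w^\dagger Xw$, with
\begin{equation}
(Xw)^{\alpha\beta}_{\omega_1\omega_2}=(Dq^2+\epsilon+3\Gamma)\,w
-\frac i2\bigl(\bD^\alpha\!\cdot\!\bs\,w-w\,\bD^\beta\!\cdot\!\bs\bigr)
-\delta^{\alpha\beta}\,\frac T2\sum_{n,a}j(\Omega_n)\,\sigma_a\,w_{\omega_1-\Omega_n,\,\omega_2-\Omega_n}\,\sigma_a .
\label{X}
\end{equation}
The self-energy terms come from $\Lambda W^2$ and the identity $\sum_nj(\Omega_n)\,{\rm sgn}(\omega-\Omega_n)\,{\rm sgn}\,\omega=\sum_{|\Omega_n|<|\omega|}j(\Omega_n)$. The term $n=0$ gives $3\Gamma$, and the others give
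\begin{equation}
\epsilon=\omega_1-\omega_2+\frac{3T}{2}\Bigl[\sum_{0<\Omega_n<\omega_1}+\sum_{0<\Omega_n<|\omega_2|}\Bigr]j(\Omega_n)\simeq h\,(\omega_1-\omega_2).
\label{eps}
\end{equation}
Note that $\sum_a\sigma_aw\sigma_a$ equals $3w$ for the singlet and $-w$ for the triplet. Hence, for $\alpha=\beta$, a singlet $w$ that depends only on $\omega_1-\omega_2$ has the unrenormalized eigenvalue $Dq^2+\omega_1-\omega_2$, as charge conservation requires.

The leading contribution comes from the part of $X$ that is diagonal in frequency. For $\bD^\alpha=\Delta\hat z$ its eigenvalues are $Dq^2+\epsilon+z$, where
\begin{equation}
z=0,\ \ 4\Gamma,\ \ 4\Gamma\pm i\Delta\quad(\alpha=\beta),\qquad\qquad
z=3\Gamma,\ \ 3\Gamma,\ \ 3\Gamma\pm i\Delta\quad(\alpha\ne\beta).
\label{masses}
\end{equation}
With $n_r$ replicas there are $n_r$ blocks of the first kind and $n_r(n_r-1)$ of the second. The Gaussian integral over $w$ therefore yields their difference as $n_r\to0$. Dropping terms independent of $\Delta$, its contribution to the free energy density is
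\begin{equation}
\delta f=2T\sum_{\omega_1>0>\omega_2}\int_q{\rm Re}\,\ln\frac{Dq^2+\epsilon+4\Gamma+i\Delta}{Dq^2+\epsilon+3\Gamma+i\Delta}.
\label{det}
\end{equation}
The spacing of $\epsilon$ is $2\pi Th=\Gamma/\N$. To relative order $1/\N$, the double sum can thus be replaced by $(2\pi Th)^{-2}\int_0^\infty\epsilon\,d\epsilon$. The representation $\ln Y=-\int_0^\infty ds\,e^{-sY}/s+{\rm const}$ gives
\begin{equation}
\int_0^\infty\epsilon\,d\epsilon\int_q\ln(Dq^2+\epsilon+z)=-\frac{\GE(-2-d/2)}{(4\pi D)^{d/2}}\,z^{2+d/2}+P(z).
\label{int}
\end{equation}
For $d<4$ the cutoff-dependent polynomial $P$ is cubic. Its only $\Delta$-dependent contribution to Eq.~(\ref{det}) is proportional to $(\Gamma/T)\Delta^2$. This is independent of $T$, and belongs to $r$. What remains is dominated by $Dq^2\sim\epsilon\sim E$, so $j$ and $h$ may be taken at that scale. We write the difference of the two powers as an integral over $y$ and use $\GE(a+1)=a\,\GE(a)$ to obtain
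\begin{equation}
f=\frac r2\Delta^2-b\Delta-\frac{2v}{d+2}\int_3^4dy\;{\rm Re}\,(y\Gamma+i\Delta)^{1+d/2},
\label{f}
\end{equation}
with $v$ as in Eq.~(\ref{amp}). Setting $\partial f/\partial\Delta=0$ gives Eq.~(\ref{eos}).

Next, add to the background a static modulation $\delta_k$, equal in all replicas, and expand the determinant to second order. Let ${\cal D}_0$ and ${\cal D}_+$ be the triplet propagators without and with $i\Delta$. A transverse modulation contributes $|\delta_k|^2\,T\sum\int_q{\rm Re}\,{\cal D}_0(q){\cal D}_+(q+k)$, and a longitudinal one has ${\cal D}_+{\cal D}_+$ instead. In both cases one takes the difference of the two replica blocks. A Feynman parameter $x$ and the second derivative of Eq.~(\ref{int}) then give Eq.~(\ref{uk}). Performing the $x$ integral at $k=0$ shows that $u_\perp(0)=b/\Delta$, in agreement with rotational invariance.

We can now check the premise. For $Dp^2\gg E$, Eq.~(\ref{uk}) reduces to the critical vertex
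\begin{equation}
u_c(p)=\frac{vd}{2}\,B(\tfrac d2,\tfrac d2)\,(Dp^2)^{d/2-1},
\label{uc}
\end{equation}
where $B$ is the beta function and $v$ is taken at the scale $p$. Inserting this in Eq.~(\ref{dS}), and using the reflection formula for $\GE$, we find
\begin{equation}
\frac{d\ln j}{dl}=\frac{c_d}{\N^2},\qquad c_d=\frac{|\sin(\pi d/2)|}{2\pi B(\frac d2,\frac d2)},\qquad c_3=\frac4{\pi^2}.
\label{flow}
\end{equation}
At $\Omega=Dk^2/h$, the two terms of Eq.~(\ref{M}) balance at $l_c=\ln(k_0/p_c)=2l/d+O(\ln\N)$. Thus $h\simeq3j(l_c)/4\pi$ and $\N\simeq j(l)/3j(2l/d)$, and Eq.~(\ref{flow}) becomes
\begin{equation}
\frac{d}{dl}\,j^2(l)=18c_d\,j^2(2l/d)\,[1+\eta(l)],\qquad \eta=O(1/\N).
\label{panto}
\end{equation}
For $\eta=0$ this type of equation is well known \cite{KM,KB92,BKMS}. Term-by-term differentiation shows that it is solved by
\begin{equation}
g(l)=\sum_{n\ge0}\frac{(18c_dl)^n}{n!}\,(2/d)^{n(n-1)/2}.
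\label{g}
\end{equation}
The series is sharply peaked at $n\simeq\ln l/\ln(d/2)$, so $g'/g\simeq\ln l/[\,l\ln(d/2)]$. The ratio $\varphi=j^2/g$ obeys $\varphi'=(g'/g)[(1+\eta)\varphi(2l/d)-\varphi(l)]$. Its upper and lower bounds therefore change by at most a factor $1+O(\eta)$ each time $l$ grows by a factor $d/2$. These factors have a convergent product, so $j^2\asymp g$ and $\N^2\asymp g/g'\asymp l/\ln l$. The regime of large $\N$ is thus self-consistent and stable, and $j$ varies slowly by Eq.~(\ref{flow}). This gives the first two relations in Eq.~(\ref{logs}).

It remains to estimate everything that was left out. There are four kinds of terms.

(i) {\it Other terms quadratic in $w$.} These act only for $\alpha=\beta$. Fix $q$ and $\Omega=\omega_1-\omega_2$, with $Dq^2\sim h\Omega\sim E$. The block then contains $m=\Omega/2\pi T$ frequencies, and its contribution to the sum of logarithms in Eq.~(\ref{det}) is of order $m\Gamma/E\sim\N$. Let $X_0$ be the diagonal part of the triplet block, and $K$ the terms with $n\ne0$ in the last sum of Eq.~(\ref{X}). Each row of $K$ sums to $(\epsilon-\Omega)/3$, so the series for ${\rm Tr}\ln(1+X_0^{-1}K)$ converges geometrically. Its first term vanishes, because $K$ has no diagonal elements. The rest is bounded by a constant times the squared Hilbert-Schmidt norm of $X_0^{-1}K$, which is of order $(mTh/E)^2\sim1$.

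The singlet block, including $S_s$, does not depend on $\Delta$. The slow fields $\bD_n$ with $n\neq0$ couple linearly only to $\sum_{\omega}\tr\,\sigma_aw_{\omega,\omega-\Omega}$, so they add a term of rank one in frequency. The only further quadratic term from Eq.~(\ref{fast}) is its second cumulant, which describes two-paramagnon exchange. When a paramagnon frequency is zero or lies outside the block, its vertex is that same sum over $\omega$, and this part again has rank one. The remaining part has matrix elements no larger than $O(Th)$. Each of these terms changes $\ln\det X$ by $O(1)$ per block. All of them are corrections of relative order $1/\N$.

(ii) {\it Higher loops of diffusons and dynamic paramagnons.} Consider momenta of order $p\gtrsim k$. Put $E_p=Dp^2$ and $m=E_p/2\pi Th\gtrsim\N$, and let $G=N_FDp^{2-d}$ be the dimensionless conductance. Measure $\Delta$ in units of $E_p$ and lengths in units of $1/p$. Every sigma-model vertex is then proportional to $G$, and the $w$ propagator to $1/G$. Landau damping bounds the propagator of $\bD_n$, $n\neq0$, by a constant times $1/G|n|$. A graph with $L$ loops of these lines is therefore proportional to $G^{1-L}$. It has at most $L+1$ closed fermionic index loops, and each brings a factor $m$ and a replica sum. A term linear in $n_r$ needs an interaction vertex for every index loop but one, and such a vertex is at most of order $\Gamma/E_p=\N/m$. Up to slowly varying factors, the graph is at most of order $m\N^LG^{1-L}$. Since $G$ diverges as a power of $1/p$, only $L=1$ survives, and this is the determinant.

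(iii) {\it Static fluctuations with momenta of order $p$.} The action of the static fields is the determinant, evaluated for replica-dependent $\bD^\alpha({\bf x})$. In the same units its one-replica part is of order $m\N$, and its two-replica part is of order $m^2$. The latter represents the mesoscopic fluctuations of the free energy \cite{AS}. The static propagator is of order $1/m\N$. A graph with $L$ static loops and $V$ two-replica vertices thus has relative order $(m\N)^{-L}(m/\N)^V$. It is linear in $n_r$ only if it stays connected when each two-replica vertex is cut in half, which requires $V\le L$. Because $m\gtrsim\N$, its relative order is at most $\N^{-2L}$.

Near $T_c$, momenta below $k$ also matter. There the vertices are local and Eq.~(\ref{uk}) is analytic in the wavenumber, as in a classical quartic theory. The expansion parameter becomes $\N^{-2}(k\xi)^{4-d}$, where the correlation length obeys $(k\xi)^2\sim T_c/|T-T_c|$. This gives Eq.~(\ref{Gi}).

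(iv) {\it Logarithms from widely separated momenta.} A subgraph at $p\gg k$ acts as a local vertex. The terms $(\nabla\bD)^2$ and $\bD^4$, and a local random mass, are irrelevant for $2<d<4$. Vertices with more gradients or more factors of $\bD$ carry powers of $E/E_p$. By (ii) and (iii), a shell at $p$ corrects $D$ and the coupling $\tr\,\hat\Delta Q$ by terms of order $\N/G$ and $1/m\N$. The first kind gives finite renormalizations, as in Ref.~\cite{BKMS}. The second is dominated by $p\sim k$, where it is at most $\N^{-2}$. The gradient-free terms in $Q$ are those of Eq.~(\ref{dS}) and of (i), whose logarithms have been kept.

This leaves the coefficient of $\Delta^2$. A shell contributes a term of order $u_c(p)\,dl$, which shifts the critical coupling. The temperature dependence of this term is of relative order $E/E_p$, and for $d<4$ it is dominated by $p\sim k$. It is therefore already contained in Eq.~(\ref{det}). The dependence on $r$, however, is logarithmic, and comes from the graph with $L=V=1$.

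To compute this graph, let $\bD^\alpha=(\Delta+\delta^\alpha)\hat z$ in the blocks $\alpha\ne\beta$ of Eq.~(\ref{X}). The part of the determinant bilinear in $\delta^\alpha$ and $\delta^\beta$ is $-(2T^2)^{-1}\sum_{\alpha\beta}\int_pC(p)\,\delta^\alpha_p\delta^\beta_{-p}$. Transverse components give no such term. For $E_p\gg\Gamma$, and with $\zeta=x(1-x)Dp^2$,
\begin{equation}
C(p)=T^2\sum_{\omega_1>0>\omega_2}\int_q\bigl[{\cal D}_0(q){\cal D}_0(q+p)-{\rm Re}\,{\cal D}_+(q){\cal D}_+(q+p)\bigr]
=\frac vj\int_0^1dx\,\bigl[\zeta^{d/2}-{\rm Re}\,(\zeta+i\Delta)^{d/2}\bigr].
\label{C}
\end{equation}
Contracting the two fields adds $-\frac12\int_pC(p)M(p,0)$ to $f$. As a check, the end points of the $x$ integral give $C$ the nonanalytic part $4v\,{\rm Re}(i\Delta)^{1+d/2}/[(d+2)jDp^2]$, which reproduces Eq.~(\ref{f}) at $\Gamma=0$. For the term of order $\Delta^2$ we use $B(a,a)=2(2a+1)B(a+1,a+1)/a$ with $a=d/2-1$, and find $C=(d-1)\Delta^2u_c(p)/jDp^2$. Expanding $M=1/(u_c+r)$ to first order in $r$ gives
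\begin{equation}
\frac{d\ln r}{dl}=(d-1)\,\frac{d\ln j}{dl}\,\bigl[1+O(1/\N)\bigr].
\end{equation}
Since $\int dl\,\N^{-3}$ converges, $r\asymp t\,j^{d-1}$. This completes Eq.~(\ref{logs}).

The remaining statements follow from Eq.~(\ref{eos}). For $0<a<1$ and ${\rm Re}\,z>0$, the function ${\rm Re}\,z^a$ increases with both ${\rm Re}\,z$ and $|{\rm Im}\,z|$. By Eq.~(\ref{uk}), $b/\Delta=u_\perp(0)$ therefore increases with $|\Delta|$, and $u_\parallel(k)\ge u_\perp(k)\ge u_\perp(0)$. The ordered solution is thus unique among uniform states, up to rotations, and it is locally stable. It appears continuously when
\begin{equation}
-r=v\,(4^{d/2}-3^{d/2})\,\Gamma^{d/2-1}.
\label{Tc}
\end{equation}
At $T=0$ we have instead $-r=v\sin(\pi d/4)\Delta_0^{d/2-1}$. The slowly varying factors in the two relations agree to $O(\N^{-2})$. Dividing one by the other gives $\kappa$ and Eq.~(\ref{curve}). Inserting Eqs.~(\ref{amp}) and (\ref{logs}) in Eq.~(\ref{Tc}) gives the dependence of $T_c$ on $t$.

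For the second ratio in Eq.~(\ref{ratio}), consider the paramagnon free energy $\frac32T\sum_n\int_p\ln M^{-1}$ as $T\to0$ at fixed $t<0$. The thermal part of $T\sum_n|\Omega_n|$ is $-\pi T^2/3$, so this free energy contains the term $-\pi N_Fj\,T^2/4$. The modes with $p\lesssim k$ change it only by $O(\N^{-2})$. Hence $\gamma_V\simeq\pi N_Fj/2$, and $\Gamma(T_c)\simeq\gamma_VT_c/\pi N_F$. Finite renormalizations do not affect the relation between $\Delta$ and the spin density. Indeed, the uniform transverse vertex at low frequency is $(b\mp iN_F\Omega/2)/\Delta$, and by Larmor's theorem it must vanish at the Zeeman frequency. So $b$ is $N_F/2$ times the Zeeman energy, $s_0=N_F\Delta_0/2$, and $\gamma_VT_c/s_0\to2\pi/\kappa$.

We end with one extension and with the relation to earlier work. If Cooperons are not suppressed, and the Cooper interaction is repulsive, their determinant adds to Eq.~(\ref{det}) with equal weight. The static term of Eq.~(\ref{dS}) now acts on the two electron spins as $\Gamma(\bs_1-\bs_2)^2/2$. This equals $6\Gamma$ for the singlet and $2\Gamma$ for the triplet, and $i\Delta$ mixes the singlet with the triplet state of zero spin projection. For $\alpha=\beta$ the values of $z$ that depend on $\Delta$ are therefore $4\Gamma\pm\lambda$, with $\lambda=(4\Gamma^2-\Delta^2)^{1/2}$. For $\alpha\ne\beta$ they are again $3\Gamma\pm i\Delta$. By Eq.~(\ref{int}), the right side of Eq.~(\ref{eos}) gains the term
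\begin{equation}
\frac{v}{(d+2)\Gamma}\Bigl\{\frac{\Delta}{\lambda}\bigl[(4\Gamma+\lambda)^{1+d/2}-(4\Gamma-\lambda)^{1+d/2}\bigr]-2\,{\rm Im}\,(3\Gamma+i\Delta)^{1+d/2}\Bigr\}.
\label{coop}
\end{equation}
At $T=0$ this doubles the nonanalytic term. It doubles $u_c$ and $C$ and halves $c_d$, and leaves the power counting unchanged. In $d=3$ the coefficient $8-3\sqrt3$ in $\chi^{-1}$ becomes $5.860$, so that $\kappa\approx17.17$.

The idea that a static thermal boson scatters electrons like an impurity is familiar from clean metals \cite{thermal}. The masses in Eq.~(\ref{masses}), and those of the Cooperons, are the standard ones for magnetic impurities \cite{mag}, with $1/\tau_s=3\Gamma$. A sigma model coupled to a critical boson has also been studied in two dimensions \cite{NBR}. The contribution of the present work is the self-consistent solution at $T>0$, in which $\Gamma$ is large enough to dominate the equation of state and to control its corrections. As $T\to0$, Eq.~(\ref{det}) turns into the Hartree correction of Altshuler, Aronov and Zyuzin \cite{AAZ}, evaluated with the static paramagnon propagator. Related effects of wave function correlations on the Stoner instability were discussed in Refs.~\cite{AK}. The term retained in Refs.~\cite{BK,BKMS,Sang} is the rank-one term of (i), which is smaller by $1/\N$. For this reason the slowly varying amplitudes in Eq.~(\ref{logs}) differ from those of BKMS, although the power laws agree.

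Two limitations are shared with Refs.~\cite{BK,BKMS}. The analysis shows that the critical regime is stable, but does not determine which bare parameters flow to it. It also omits effects that are nonperturbative in the loop expansion, in particular those of rare regions \cite{NV}.

\end{document}
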